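# A Short Proof of the Closed Form for Gaussian BROJA Partial Information Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BROJA partial information decomposition is defined by minimizing mutual information over all couplings of two sources that preserve their joint laws with a target. For Gaussian source–target pairs, this minimum was recently evaluated in closed form by Sheelo, Golan and Pakman, and by Kolchinsky. Both derivations reduce the problem to a determinant maximization and use a comparison theorem for Gaussian channels to build an optimal coupling. Here we prove the full theorem directly. The lower bound is the chain rule applied to part of the target. The matching Gaussian coupling is obtained by removing noise from the target, regressing both sources on what remains, and restoring the noise.

## 1 INTRODUCTION

When two measurements bear on the same quantity, they may repeat each other, contribute separately, or be useful only together. Partial information decomposition (PID; Williams and Beer, 2010) assigns an amount of information to each possibility. In the BROJA decomposition of Bertschinger et al. (2014), these amounts come from an optimization over joint distributions, which is infinite-dimensional for continuous variables. Sheelo et al. (2026) and Kolchinsky (2026) showed that, for Gaussian variables, one generalized eigenproblem solves it.

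This paper gives a short proof of that result, in the form of Theorem 1 of Sheelo et al. The proof uses four textbook facts and no result from the PID literature.

Section 2 defines the problem, Section 3 fixes coordinates and lists the four facts, and Section 4 gives the proof. Section 5 compares it with the earlier proofs and credits the ideas it borrows. Section 6 concludes.

## 2 BACKGROUND

Let $M\in\mathbb R^{d_M}$ be a target and let $X\in\mathbb R^{d_X}$, $Y\in\mathbb R^{d_Y}$ be sources. Fix laws $P_{MX}$ and $P_{MY}$ that agree on $M$.

**Definition 1** (Compatible couplings). $\Delta(P)$ is the set of all laws $Q$ of $(M,X,Y)$ with $Q_{MX}=P_{MX}$ and $Q_{MY}=P_{MY}$.

**Definition 2** (Unique and union information; Bertschinger et al., 2014; Griffith and Koch, 2014). With infima taken over $Q\in\Delta(P)$,

$$
\mathrm{UI}_X:=\inf_Q I_Q(M;X\mid Y),\qquad
\mathrm{UI}_Y:=\inf_Q I_Q(M;Y\mid X),\qquad
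I_\cup:=\inf_Q I_Q(M;X,Y).
$$

We omit the subscript $Q$ from quantities determined by $P_{MX}$ or $P_{MY}$. If $I(M;X)$ and $I(M;Y)$ are finite, the chain rule shows that the three objectives differ by constants. They therefore have the same minimizers, and

$$
I_\cup=I(M;Y)+\mathrm{UI}_X=I(M;X)+\mathrm{UI}_Y. \tag{1}
$$

For Gaussian marginals, Barrett (2015) solved the case $d_M=1$. Venkatesh et al. (2023) treated vector targets numerically by restricting $Q$ to be Gaussian, and Zhao et al. (2025) proved that this restriction loses nothing. Sheelo et al. (2026) and Kolchinsky (2026) then found the closed form by way of the auxiliary problem

$$
\max\{\det\Gamma:\ 0\prec\Gamma\preceq\operatorname{Cov}(M\mid X),\ \ \Gamma\preceq\operatorname{Cov}(M\mid Y)\}, \tag{2}
$$

where $\preceq$ is the positive-semidefinite order.

### Main contribution

We prove the same formulas, together with attainment by a jointly Gaussian coupling, under the same assumption. The argument is simpler in both directions.

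1. **Lower bound.** Discarding some target coordinates bounds the objective by a quantity that depends only on the prescribed marginals. No entropy or conditional covariance of a non-Gaussian coupling is estimated, and problem (2) is not needed.
2. **Achievability.** The target is written as signal plus noise, and the sources are regressed on the signal. One Schur complement shows that this is possible. Singular signals need no separate treatment.

## 3 PRELIMINARIES

### 3.1 Gaussian Setup

Information is measured in bits, $[a]_+:=\max\{a,0\}$, and $\Sigma_V$, $\Sigma_{VS}$ denote covariance and cross-covariance matrices.

**Assumption 1.** The laws $P_{MX}$ and $P_{MY}$ are Gaussian, have positive-definite covariance matrices, and agree on $M$.

The members of $\Delta(P)$ need not be Gaussian. For $S\in\{X,Y\}$, put

$$
\Gamma_S:=\operatorname{Cov}(M\mid S)=\Sigma_M-\Sigma_{MS}\Sigma_S^{-1}\Sigma_{SM}\succ0 .
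$$

Write $\Gamma_X^{-1/2}\Gamma_Y\Gamma_X^{-1/2}=U\Lambda U^\top$, with $U$ orthogonal and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{d_M})$. The numbers $\lambda_i>0$ are the generalized eigenvalues in $\Gamma_Yv_i=\lambda_i\Gamma_Xv_i$. Following Sheelo et al., define

$$
T:=U^\top\Gamma_X^{-1/2},\qquad D:=\operatorname{diag}(\min\{1,\lambda_i\}),\qquad \Gamma^\star:=T^{-1}DT^{-\top}. \tag{3}
$$

Center the three variables and replace $M$ by $TM$. This invertible change preserves mutual information, compatibility and joint Gaussianity. It also multiplies $\det\Sigma_M$ and $\det\Gamma^\star$ by the same factor. In the proofs we may therefore assume that all means vanish and that

$$
\Gamma_X=\mathrm{Id},\qquad \Gamma_Y=\Lambda,\qquad \Gamma^\star=D. \tag{4}
$$

### 3.2 Standard Tools

See Polyanskiy and Wu (2025) for the first two facts and Horn and Johnson (2012) for the third.

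**Chain rule.** For arbitrary random vectors, $I(V;S,S')=I(V;S')+I(V;S\mid S')$, with all terms in $[0,\infty]$. The same holds conditionally on a further vector. Hence deleting coordinates from either argument cannot increase a mutual information, conditional or not. Also, $I(V;S)\le I(V;Z)$ whenever $V-Z-S$ is a Markov chain (data processing).

**Gaussian mutual information.** If $(V,S)$ is jointly Gaussian and $\operatorname{Cov}(V\mid S)\succ0$, then, whether or not $\Sigma_S$ is singular,

$$
I(V;S)=\frac12\log_2\frac{\det\Sigma_V}{\det\operatorname{Cov}(V\mid S)}. \tag{5}
$$

**Schur complement.** A symmetric matrix $\begin{pmatrix}E&F\\F^\top&G\end{pmatrix}$ with $G\succ0$ is positive semidefinite (respectively, definite) exactly when $E-FG^{-1}F^\top$ is.

**Regression.** Every centered Gaussian pair $(Z,S)$, singular or not, can be written as $(Z,KZ+W)$, where $K$ is a matrix and $W$ is a centered Gaussian vector independent of $Z$. To see this, project each coordinate of $S$ orthogonally in $L^2$ onto the span of the coordinates of $Z$. The residual $W$ is jointly Gaussian with $Z$ and uncorrelated with it, hence independent of it.

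## 4 PROOF OF THE CLOSED FORM

Set

$$
u:=\frac12\sum_{i=1}^{d_M}[\log_2\lambda_i]_+=\frac12\log_2\frac{\det\Lambda}{\det D}.
$$

### 4.1 Lower Bound on the Unique Information

**Proposition 1.** *Under Assumption 1, $I_Q(M;X\mid Y)\ge u$ for every $Q\in\Delta(P)$.*

*Proof.* In the coordinates (4), let $A:=(M_i)_{i:\lambda_i>1}$ collect the coordinates that $X$ predicts better than $Y$. If there are none, then $u=0$ and the claim is trivial. Otherwise, the chain rule and (5) give

$$
\begin{aligned}
I_Q(M;X\mid Y)&\ge I_Q(A;X\mid Y)=I_Q(A;X,Y)-I(A;Y)\\
&\ge I(A;X)-I(A;Y)=\frac12\log_2\frac{\det\operatorname{Cov}(A\mid Y)}{\det\operatorname{Cov}(A\mid X)}=u.
\end{aligned} \tag{6}
$$

The last equality holds because the two conditional covariances are the principal submatrices of $\Lambda$ and $\mathrm{Id}$ indexed by $\{i:\lambda_i>1\}$. ∎

### 4.2 Achievability and the Main Theorem

**Theorem 1** (Sheelo et al., 2026; see also Kolchinsky, 2026). *Under Assumption 1, with $\Gamma^\star$ as in (3),*

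$$
I_\cup=\frac12\log_2\frac{\det\Sigma_M}{\det\Gamma^\star},\qquad
\mathrm{UI}_X=\frac12\sum_{i=1}^{d_M}[\log_2\lambda_i]_+,\qquad
\mathrm{UI}_Y=\frac12\sum_{i=1}^{d_M}[-\log_2\lambda_i]_+ .
$$

*A single jointly Gaussian $Q\in\Delta(P)$ attains all three infima.*

*Proof.* Work in the coordinates (4).

**Step 1: remove noise from the target.** For $S\in\{X,Y\}$, the matrix

$$
\begin{pmatrix}\Sigma_M-D&\Sigma_{MS}\\ \Sigma_{SM}&\Sigma_S\end{pmatrix} \tag{7}
$$

is positive semidefinite, because its Schur complement $\Gamma_S-D$ is diagonal with nonnegative entries. It is therefore the covariance of a centered Gaussian pair. By regression, this pair has the form $(Z,K_SZ+W_S)$ with $W_S$ independent of $Z$. The law of $Z$ is $\mathcal N(0,\Sigma_M-D)$ for both choices of $S$.

**Step 2: restore the noise.** Draw $Z$, $W_X$, $W_Y$ and $N\sim\mathcal N(0,D)$ independently, and define the centered Gaussian triple

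$$
M^\star:=Z+N,\qquad X^\star:=K_XZ+W_X,\qquad Y^\star:=K_YZ+W_Y. \tag{8}
$$

The pair $(Z,S^\star)$ has covariance (7). Adding $N$ to $Z$ adds $D$ to the upper-left block and changes no other block. Hence $(M^\star,S^\star)\sim P_{MS}$ for both sources, and the law of (8) lies in $\Delta(P)$.

**Step 3: match the lower bound.** Since $N$ is independent of $(Z,X^\star,Y^\star)$, we have $\operatorname{Cov}(M^\star\mid Z)=D$ and the Markov chain $M^\star-Z-(X^\star,Y^\star)$. The chain rule, data processing and (5) give

$$
\begin{aligned}
I(M^\star;X^\star\mid Y^\star)&=I(M^\star;X^\star,Y^\star)-I(M;Y)\\
&\le I(M^\star;Z)-I(M;Y)=\frac12\log_2\frac{\det\Lambda}{\det D}=u.
\end{aligned}
$$

Together with Proposition 1, this shows that $\mathrm{UI}_X=u$ and that (8) attains this infimum, hence all three. Finally, (1) and (5) yield

$$
I_\cup=I(M;Y)+u=\frac12\log_2\frac{\det\Sigma_M}{\det D},\qquad
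\mathrm{UI}_Y=I_\cup-I(M;X)=-\frac12\log_2\det D .
$$

These are the stated formulas, since $\Gamma^\star=D$ and $-\log_2\min\{1,\lambda_i\}=[-\log_2\lambda_i]_+$. ∎

The proof is now complete. The remaining statements are consequences of it.

**Corollary 1** (Redundancy and synergy; Sheelo et al., 2026). *Let $\mathrm{RI}:=I(M;X)-\mathrm{UI}_X$ and $\mathrm{SI}:=I(M;X,Y)-I_\cup$. Then*

$$
\mathrm{RI}=\frac12\log_2\frac{\det\Sigma_M\det\Gamma^\star}{\det\Gamma_X\det\Gamma_Y},\qquad
\mathrm{SI}=\frac12\log_2\frac{\det\Gamma^\star}{\det\operatorname{Cov}(M\mid X,Y)},
$$

*where the second formula assumes that the observed triple is nondegenerate and jointly Gaussian.*

*Proof.* Substitute (5) and Theorem 1 into the definitions, using $\mathrm{UI}_X=I_\cup-I(M;Y)$. ∎

**Remark 1** (All optimal couplings). In the coordinates (4), let $B$ collect the coordinates of $M$ outside $A$. Keeping the two terms dropped in (6) gives

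$$
I_Q(M;X\mid Y)=u+I_Q(B;X\mid A,Y)+I_Q(A;Y\mid X).
$$

Thus a compatible coupling, Gaussian or not, is optimal exactly when $A-X-Y$ and $B-(A,Y)-X$ are both Markov chains.

**Remark 2** (The determinant problem). Steps 1 and 2 remain valid with any $\Gamma$ feasible for (2) in place of $D$, since they use only $\Gamma_S-\Gamma\succeq0$. Data processing then gives $I_\cup\le\frac12\log_2(\det\Sigma_M/\det\Gamma)$, so $\det\Gamma\le\det\Gamma^\star$. The optimality of $\Gamma^\star$ in (2), which the earlier proofs need as an input, thus follows as a by-product.

## 5 RELATED WORK

**Earlier proofs.** Sheelo et al. (2026) obtain their lower bound from three results: a matrix data-processing inequality for estimation errors (their Lemma 1), a conditional maximum-entropy bound (Lemma 2), and the solution of (2) by Hadamard's inequality (Proposition 1). They must also exclude singular error covariances. Display (6) replaces all of this.

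For achievability, they define a noisy observation of $M$ through its precision matrix and construct kernels that garble it into each source (their Lemma 3). This uses the Woodbury identity, order reversal under inversion, two Schur complements, and a separate projection argument in the singular case. Steps 1 and 2 replace that construction. They make no attempt to guess a kernel and verify that its noise covariance is positive semidefinite. The joint law (7) is specified first, and regression supplies the kernel.

Kolchinsky (2026) treats any number of sources, and also a notion of redundancy not considered here. His route to the present theorem characterizes the Blackwell order by covariances (his Theorem 1), proves that Gaussian channels are optimal (Theorem 3), and solves (2) by Hadamard's inequality (Theorem 4). It then passes from Blackwell to BROJA union information using Kolchinsky (2022). Our proof needs neither the Gaussian-optimality theorem, nor the determinant problem, nor the equivalence of the two union informations.

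**Origins of the coupling.** Both papers generate the sources conditionally independently from a common Gaussian variable with posterior covariance $\Gamma^\star$, and we keep that idea. The coupling itself is also known. With $C:=\Sigma_M-\Gamma^\star$, we have $K_SC=\Sigma_{SM}$, so (8) has source cross-covariance $K_XCK_Y^\top=\Sigma_{XM}C^\dagger\Sigma_{MY}$, where $C^\dagger$ is the pseudoinverse. Sheelo et al. state this matrix in their Appendix D.3 as an initialization for numerical solvers.

Writing the target as signal plus independent noise is the backward test channel of rate–distortion theory (Cover and Thomas, 2006, Chapter 10). It is also the setting of Kolchinsky's Theorem 1. In effect, Steps 1 and 2 use it to reprove the needed case of the comparison theorem of Hansen and Torgersen (1974). Joining two pairs along a common marginal is the standard gluing construction (Villani, 2009, Chapter 1).

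**Secret-key agreement and wiretap channels.** The difference $I(A;X)-I(A;Y)$ in (6) is a classical lower bound on secret-key rates (Maurer, 1993). For finite alphabets, Rauh et al. (2014) showed that discarding part of the target cannot increase unique information, and Banerjee et al. (2018) showed that unique information dominates the one-way secret-key rate. Splitting generalized eigenvalues at $1$ appears in the vector Gaussian wiretap capacity (Bustin et al., 2009) and in the corresponding secret-key rate (Watanabe and Oohama, 2011). Sheelo et al. observe, as a consequence of their theorem, that the latter rate equals $\mathrm{UI}_X$. Proposition 1 uses the elementary inequality behind this connection as the proof of the lower bound, and requires no coding theorem.

## 6 DISCUSSION

The Gaussian BROJA formula follows from two operations on the target. Deleting the coordinates on which $X$ has no advantage gives the lower bound. Removing, in each coordinate, the noise that neither source resolves gives the optimal coupling. The two bounds agree because $\lambda/\min\{1,\lambda\}=\max\{1,\lambda\}$.

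**Gaussian optimality.** Proposition 1 covers every compatible coupling, and (8) is Gaussian. Under Assumption 1, the existence of a Gaussian optimizer (Zhao et al., 2025) is therefore proved along the way.

**More than two sources.** The construction (8) extends to any number of sources, with $D$ replaced by a positive-definite matrix lying below all the posterior covariances. Our lower bound relies on diagonalizing those covariances simultaneously. This is always possible for two matrices but generally fails for three, where one needs the convex program of Kolchinsky (2026).
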